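\documentclass[a4paper, reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb, mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\title[A short proof for non-local Robin conditions]{A short proof of ultracontractivity and eventual positivity for non-local Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dom}{dom}
\newcommand{\mf}{\mathfrak}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[1]{\langle #1 \rangle}
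\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{abstract}
We consider the equation $\partial_t u = \dv(A\nabla u)$ on a bounded Lipschitz domain with the boundary condition $\nu\cdot A\nabla u + Bu = 0$, where $B$ is a bounded operator on $L^2(\partial\Omega)$. Gl\"uck and Mui gave conditions on $B$ under which the solution semigroup, which need not be positive, is ultracontractive and uniformly eventually positive. We give a short and elementary proof of both results. Ultracontractivity is obtained by comparing the energy of the solution above a given level with an explicit function of time and level. The argument needs no dominating semigroup, no elliptic regularity and no iteration, and it only requires that $B$ leave $L^\infty(\partial\Omega)$ invariant. Eventual positivity then follows from Poincar\'e's inequality.
\end{abstract}

\maketitle

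\section{Introduction}

\subsection{Main results and outline}

Let $\Omega\subseteq\RR^d$, $d\ge 1$, be a bounded Lipschitz domain with outer unit normal $\nu$, and let $A$ be a uniformly elliptic matrix, not necessarily symmetric, with real entries in $L^\infty(\Omega)$. This note concerns the problem
\begin{equation}
\label{eq:pde}
\begin{aligned}
    \partial_t u - \dv(A\nabla u) &= 0 && \text{in } (0,\infty)\times\Omega, \\
    \nu\cdot A\nabla u + Bu &= 0 && \text{on } (0,\infty)\times\partial\Omega,
\end{aligned}
\end{equation}
in which $B$ is a bounded linear operator on $L^2(\partial\Omega)$. Its solutions are described by a semigroup $(e^{-tL_B})_{t\ge 0}$ on $L^2(\Omega)$; see Setting~\ref{setting:main}. Since $B$ may couple distant parts of the boundary, a positive initial value can produce a solution that changes sign. Gl\"uck and Mui~\cite{GM} showed that, for a large class of operators $B$, solutions nevertheless become bounded at once and positive after a waiting time. Our purpose is to give a simpler proof of their result, in the following form.

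\begin{theorem}
\label{thm:intro}
Let $B\in\mathcal{L}(L^2(\partial\Omega))$ leave $L^\infty(\partial\Omega)$ invariant.
\begin{enumerate}[\upshape(i)]
    \item\label{it:ultra} There is a constant $c>0$ such that
    \[
        \norm{e^{-tL_B}}_{L^2\to L^\infty} \le c\,t^{-d/4} \qquad\forall\, t\in(0,1].
    \]
    If $B^*$ leaves $L^\infty(\partial\Omega)$ invariant too, the adjoint semigroup satisfies the same estimate.

    \item\label{it:evpos} Suppose in addition that $B^*$ leaves $L^\infty(\partial\Omega)$ invariant, that $B$ is real, that $B+B^*$ is positive semi-definite, and that $B\one_{\partial\Omega}=0$. Then for each $\delta\in(0,\abs{\Omega}^{-1})$ there is a time $t_0$ such that
    \[
        e^{-tL_B}f \ge \delta\Big(\int_\Omega f\,dx\Big)\one
        \qquad\forall\, t\ge t_0,\ 0\le f\in L^2(\Omega).
    \]
\end{enumerate}
\end{theorem}

The case $B=B^*$ gives \cite[Theorem~1.1]{GM}. The theorem also contains the general versions \cite[Theorems~3.2 and~4.4]{GM}, where $B$ is assumed to act boundedly on $L^1(\partial\Omega)$ and on $L^\infty(\partial\Omega)$. Indeed, boundedness on $L^1$ gives $\abs{\ip{B^*g,h}_{\partial\Omega}}\le\norm{B}_{L^1\to L^1}\norm{g}_{\infty,\partial\Omega}\norm{h}_{1,\partial\Omega}$ for $g\in L^\infty(\partial\Omega)$ and $h\in L^2(\partial\Omega)$, so $B^*$ leaves $L^\infty(\partial\Omega)$ invariant.

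Section~\ref{sec:stage} lists the textbook facts about Sobolev spaces and forms on which we rely. Part~\ref{it:ultra} is proved in Section~\ref{sec:ultra} and part~\ref{it:evpos} in Section~\ref{sec:evpos}.

\subsection{Earlier work}

For the history of non-local Robin problems we refer to \cite[Section~1.2]{GM}, and for heat kernel bounds under different hypotheses to~\cite{GMNO}. Here we only discuss the proofs closest to Theorem~\ref{thm:intro}.

In~\cite{GM}, the operator $B$ is first dominated by a positive operator. Nittka's theory of local Robin problems on $C(\overline\Omega)$~\cite{N11} and a rank-one perturbation then produce a positive semigroup that dominates $(e^{-tL_B})_{t\ge0}$ and has a supersolution bounded above and away from zero. This yields bounds on $L^\infty(\Omega)$ and $L^1(\Omega)$, to which an abstract characterisation of ultracontractivity is applied. Schwerdt~\cite{S1} replaced the last step by Nash's inequality. In~\cite{S2,S3} he assumes only that $\abs{Bg}\le C\abs{g}$ for a positive operator $C$ on $L^2(\partial\Omega)$ with $C\one_{\partial\Omega}\in L^\infty(\partial\Omega)$, and \cite{S3} has the rate $t^{-d/4}$ in all dimensions. That proof combines domination, the Krein--Rutman theorem, a Moser iteration, a comparison with the Neumann semigroup and Nash's inequality. Its hypothesis implies that of Theorem~\ref{thm:intro}\ref{it:ultra}. For the related Wentzell--Robin conditions, Kunze, Mui and Plo\ss~\cite{KMP} obtain smoothing by bootstrapping elliptic regularity.

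Eventual positivity for particular non-local Robin conditions goes back to Daners, Gl\"uck and Kennedy~\cite{DGK}. In~\cite{GM} it is deduced from an analysis of the peripheral spectrum and a criterion of Daners and Gl\"uck~\cite{DG}. Section~\ref{sec:evpos} borrows the idea behind that criterion, which is to use the smoothing of both the semigroup and its adjoint, but Poincar\'e's inequality takes the place of the spectral theory.

\subsection{A taste of the proof}

We split the solution at height $k$ into a part bounded by $k$ and an excess. The operator $B$ is estimated in $L^\infty$ on the first part and in $L^2$ on the second, so neither locality nor positivity plays a role. For the energy of the excess, $E(t,k)=\norm{(\abs{u(t)}-k)^+}_2^2$, this leads (after an exponential rescaling of $u$) to
\[
    \partial_t E + c_1 m^{-2/d}E \le c_2k^2m,
    \qquad\text{where } m=\abs{\{\abs{u(t)}>k\}}=\tfrac12\partial_k^2E.
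\]
This is a parabolic inequality in the two real variables $t$ and $k$. It obeys a maximum principle even when~\eqref{eq:pde} does not, and comparison with an explicit function shows that $E$ vanishes once $k$ exceeds a multiple of $t^{-d/4}$.

The ingredients have classical origins. Testing with the excess is the method of De~Giorgi~\cite{DeG} and Stampacchia~\cite{Sta}; see Porzio~\cite{Por} for its use in decay estimates. Heat kernel bounds were derived from Faber--Krahn inequalities such as~\eqref{eq:FK} below by Grigor'yan~\cite{Gri}. Applying a one-dimensional maximum principle to a quantity built from level sets is familiar from parabolic symmetrisation, see Bandle~\cite{Ban} and V\'azquez~\cite{Vaz}. What we add is the observation that truncation is compatible with a non-local $B$, together with the direct comparison argument for $E$, which replaces the usual iteration over levels.

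\section{Setting the stage}
\label{sec:stage}

Functions are complex-valued, and inequalities between them hold almost everywhere. A bounded operator is \emph{real} if it preserves real-valued functions. We write $\norm{\cdot}_p$, $\ip{\cdot,\cdot}$ and $\one$ for the $L^p$ norm, the inner product and the constant function $1$ on $\Omega$. A subscript $\partial\Omega$ marks their counterparts on the boundary, which carries the $(d-1)$-dimensional Hausdorff measure. Finally, $\norm{v}_{H^1}^2=\norm{v}_2^2+\norm{\nabla v}_2^2$, and $\abs{M}$ is the Lebesgue measure of $M\subseteq\Omega$.

\subsection{Lipschitz domains}

Let $\Omega\subseteq\RR^d$ be a bounded Lipschitz domain; in particular, $\Omega$ is connected. Besides the chain and product rules, we use the following standard facts; see~\cite{Leoni} and \cite[Chapter~4]{Ouh}.
\begin{enumerate}[label=(S\arabic*)]
    \item\label{S:embed} The trace $\gamma\colon W^{1,1}(\Omega)\to L^1(\partial\Omega)$ and the embedding $W^{1,1}(\Omega)\hookrightarrow L^{d/(d-1)}(\Omega)$ are bounded. For $d=1$ the last space is $L^\infty(\Omega)$.
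    \item\label{S:modulus} If $v\in H^1(\Omega)$, then $\abs{v}\in H^1(\Omega)$. One has $\nabla v=0$ on $\{v=0\}$ and $\nabla\abs{v}=\Re(\overline v\,\nabla v)/\abs{v}$ on $\{v\ne0\}$. If $\abs{v}\le k$ for a constant $k$, then $\abs{\gamma(v)}\le k$.
    \item\label{S:poincare} There is $\mu>0$ such that $\norm{\nabla v}_2^2\ge\mu\norm{v}_2^2$ for all $v\in H^1(\Omega)$ with $\int_\Omega v\,dx=0$.
\end{enumerate}

\begin{lemma}
There is a constant $C_\Omega>0$ such that every $v\in H^1(\Omega)$ satisfies, with $m\coloneqq\abs{\{v\neq0\}}$,
\begin{align}
    \norm{\gamma(v)}_{1,\partial\Omega} &\le C_\Omega\, m^{1/2}\norm{v}_{H^1}, \label{eq:trace1}\\
    \norm{\gamma(v)}_{2,\partial\Omega}^2 &\le C_\Omega\norm{v}_2\norm{v}_{H^1}, \label{eq:trace2}\\
    \norm{v}_2 &\le C_\Omega\, m^{1/d}\norm{v}_{H^1}. \label{eq:FK}
\end{align}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, the $W^{1,1}$ norms of $v$ and $\abs{v}^2$ are at most $2m^{1/2}\norm{v}_{H^1}$ and $3\norm{v}_2\norm{v}_{H^1}$, respectively. The trace bound in~\ref{S:embed} thus gives \eqref{eq:trace1} and~\eqref{eq:trace2}. The embedding in~\ref{S:embed} gives~\eqref{eq:FK}, because $\norm{v}_2^2\le m^{1/d}\norm{\,\abs{v}^2}_{d/(d-1)}$ by H\"older's inequality.
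\end{proof}

\subsection{The form and its semigroup}
\label{sec:form}

We work in the same framework as~\cite{GM}.

\begin{setting}
\label{setting:main}
The set $\Omega\subseteq\RR^d$ is a bounded Lipschitz domain, $B\in\mathcal{L}(L^2(\partial\Omega))$, and $A\colon\Omega\to\RR^{d\times d}$ is bounded and measurable with $\Re(A(x)\xi\cdot\overline\xi)\ge\alpha\abs{\xi}^2$ for some $\alpha>0$ and all $x\in\Omega$, $\xi\in\CC^d$. For $u,v\in H^1(\Omega)$ we put
\[
    \mf a_B[u,v]\coloneqq\int_\Omega A\nabla u\cdot\overline{\nabla v}\,dx+\ip{B\gamma(u),\gamma(v)}_{\partial\Omega}.
\]
The operator $L_B$ on $L^2(\Omega)$ is the one associated with this form: for $u\in H^1(\Omega)$ and $f\in L^2(\Omega)$, we have $u\in\dom(L_B)$ and $L_Bu=f$ if and only if $\mf a_B[u,v]=\ip{f,v}$ for all $v\in H^1(\Omega)$.
\end{setting}

By~\eqref{eq:trace2} and Young's inequality, $\mf a_B$ is bounded on $H^1(\Omega)$ and there is $\omega>0$ with
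\begin{equation}
\label{eq:elliptic}
    \Re\mf a_B[v,v]+\omega\norm{v}_2^2\ge\frac\alpha2\norm{v}_{H^1}^2\qquad\forall\, v\in H^1(\Omega).
\end{equation}
The general theory of such forms \cite[Chapter~1 and Proposition~2.5]{Ouh} provides the following. The operator $-L_B$ generates an analytic $C_0$-semigroup on $L^2(\Omega)$ with $\norm{e^{-tL_B}}_{L^2\to L^2}\le e^{\omega t}$. In particular, for $t>0$ every orbit lies in $\dom(L_B)$ and is differentiable in $L^2(\Omega)$. The adjoint semigroup belongs to the adjoint form, which arises on replacing $(A,B)$ by $(A^\top,B^*)$. If $B$ is real, then the form is real on real-valued functions, and so each $e^{-tL_B}$ is real.

\section{Ultracontractivity}
\label{sec:ultra}

Applied to $(A,B)$ and to $(A^\top,B^*)$, the next result gives Theorem~\ref{thm:intro}\ref{it:ultra}.

\begin{theorem}[Ultracontractivity]
\label{thm:ultra}
In Setting~\ref{setting:main}, suppose that $B$ leaves $L^\infty(\partial\Omega)$ invariant. Then there is $c>0$ such that
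\[
    \norm{e^{-tL_B}f}_\infty\le c\,t^{-d/4}\norm{f}_2\qquad\forall\, t\in(0,1],\ f\in L^2(\Omega).
\]
Hence, by the semigroup law, $e^{-tL_B}$ maps $L^2(\Omega)$ into $L^\infty(\Omega)$ for every $t>0$.
\end{theorem}

The proof needs one lemma. For $k>0$ we define the excess of $z\in\CC$ over the level $k$ by
\[
    G_k(z)\coloneqq z-\frac{kz}{\max\{\abs{z},k\}},\qquad\text{so that}\quad\abs{G_k(z)}=(\abs{z}-k)^+.
\]

\begin{lemma}
\label{lem:excess}
Under the assumptions of Theorem~\ref{thm:ultra} there are $c_1>0$ and $c_2\ge0$ with the following property. If $u\in H^1(\Omega)$, $k>0$ and $m\coloneqq\abs{\{\abs{u}>k\}}>0$, then $v\coloneqq G_k(u)$ belongs to $H^1(\Omega)$ and
\[
    2\Re\big(\mf a_B[u,v]+\omega\ip{u,v}\big)\ge c_1m^{-2/d}\norm{v}_2^2-c_2k^2m.
\]
\end{lemma}

\begin{proof}
Put $\theta\coloneqq k/\max\{\abs{u},k\}$ and $w\coloneqq\theta u$. Then $u=v+w$, $\abs{w}\le k$ and $w\overline v\ge0$. By~\ref{S:modulus} and the chain and product rules, $v,w\in H^1(\Omega)$, and $\nabla v=0$ on $\{\abs{u}\le k\}$. On $\{\abs{u}>k\}$, write $\nabla u=\frac{u}{\abs{u}}(\xi+i\eta)$ with real vectors $\xi,\eta$. There $\nabla\abs{u}=\xi$ and $\nabla\theta=-\theta\xi/\abs{u}$, so
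\[
    \nabla w=\frac{u}{\abs{u}}\,i\theta\eta,\qquad
    \nabla v=\frac{u}{\abs{u}}\big(\xi+i(1-\theta)\eta\big).
\]
As $A$ is real, $\Re(A\nabla w\cdot\overline{\nabla v})=\theta(1-\theta)A\eta\cdot\eta\ge0$ on this set. Thus the only contribution of $w$ that can be negative is the boundary term.

By the closed graph theorem, $K\coloneqq\norm{B}_{L^\infty\to L^\infty}$ is finite, and $\abs{B\gamma(w)}\le Kk$ by~\ref{S:modulus}. Using~\eqref{eq:elliptic}, \eqref{eq:trace1} and Young's inequality in turn, we get
\begin{align*}
    2\Re\big(\mf a_B[u,v]+\omega\ip{u,v}\big)
    &\ge\alpha\norm{v}_{H^1}^2-2\abs{\ip{B\gamma(w),\gamma(v)}_{\partial\Omega}}\\
    &\ge\alpha\norm{v}_{H^1}^2-2KC_\Omega\,km^{1/2}\norm{v}_{H^1}\\
    &\ge\frac\alpha2\norm{v}_{H^1}^2-\frac{2K^2C_\Omega^2}{\alpha}\,k^2m.
\end{align*}
It remains to bound $\norm{v}_{H^1}$ from below by~\eqref{eq:FK}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ultra}]
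Let $\norm{f}_2\le1$ and $u(t)\coloneqq e^{-\omega t}e^{-tL_B}f$. For $t,k\ge0$ set
\[
    E(t,k)\coloneqq\norm{(\abs{u(t)}-k)^+}_2^2,\qquad m(t,k)\coloneqq\abs{\{\abs{u(t)}>k\}}.
\]
Since $u$ is continuous with values in the unit ball of $L^2(\Omega)$, the function $E$ is continuous and $0\le E\le1$.

\smallskip\noindent\emph{Step 1: the derivatives of $E$.}
Let $t,k>0$. The function $z\mapsto\abs{G_k(z)}^2$ on $\CC=\RR^2$ has the Lipschitz continuous gradient $2G_k$. Hence $g\mapsto\norm{G_k(g)}_2^2$ is Fr\'echet differentiable on $L^2(\Omega)$, viewed as a real space, and $\partial_tE=2\Re\ip{u'(t),G_k(u(t))}$. As $u'=-(L_B+\omega)u$, Lemma~\ref{lem:excess} yields
\begin{equation}
\label{eq:energy}
    \partial_tE+c_1m^{-2/d}E\le c_2k^2m\qquad\text{wherever } m>0.
\end{equation}
In the other variable we have
\[
    \partial_kE(t,k)=-2\int_\Omega(\abs{u(t)}-k)^+\,dx=-2\int_k^\infty m(t,r)\,dr.
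\]
Since $m(t,\cdot)$ is right continuous, $\partial_kE(t,\cdot)$ has the right derivative $2m(t,k)$ at every $k>0$.

\smallskip\noindent\emph{Step 2: comparison.}
Let $N\coloneqq d+2$ and fix $\varepsilon>0$ so small that
\begin{equation}
\label{eq:eps}
    c_1(N\varepsilon)^{-4/d}>(1+c_2)N^2.
\end{equation}
We claim that
\begin{equation}
\label{eq:barrier}
    E(t,k)\le\Psi(t,k)\coloneqq\big((1-\varepsilon kt^{d/4})^+\big)^N
    \qquad\forall\, t\in[0,1],\ k\ge0.
\end{equation}
For $k=\varepsilon^{-1}t^{-d/4}$ this says that $\abs{u(t)}\le\varepsilon^{-1}t^{-d/4}$, which is the theorem with $c=e^\omega/\varepsilon$.

Suppose that~\eqref{eq:barrier} fails. As $k\to\infty$, the function $E(\cdot,k)$ decreases to $0$, uniformly on $[0,1]$ by Dini's theorem. So $E-\Psi$ attains a strictly positive maximum over $[0,1]\times[0,\infty)$ at some point $(t,k)$. Here $t>0$ and $k>0$, for otherwise $\Psi=1\ge E$. Put $s\coloneqq(1-\varepsilon kt^{d/4})^+$. At the point $(t,k)$ we have
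\begin{equation}
\label{eq:max}
    E>s^N,\qquad
    \partial_tE\ge\partial_t\Psi,\qquad
    m\le\tfrac12\partial_k^2\Psi\le(N\varepsilon)^2t^{d/2}s^{N-2}.
\end{equation}
The second relation follows by comparison with earlier times. The third holds because $\partial_k(E-\Psi)$ vanishes at the maximum and cannot have a strictly positive right derivative there.

From $E>0$ we get $m>0$, hence $s>0$, and hence $\varepsilon kt^{d/4}<1$. Therefore~\eqref{eq:max} and $t\le1$ give the following bounds for the three terms of~\eqref{eq:energy}:
\begin{align*}
    \partial_tE&\ge-\frac{Nd}{4t}\,(\varepsilon kt^{d/4})\,s^{d+1}\ge-N^2\,\frac{s^d}{t},\\
    m^{-2/d}E&\ge(N\varepsilon)^{-4/d}\,t^{-1}s^{-2}\,s^{d+2}=(N\varepsilon)^{-4/d}\,\frac{s^d}{t},\\
    k^2m&\le N^2(\varepsilon kt^{d/4})^2s^d\le N^2\,\frac{s^d}{t}.
\end{align*}
Inserting them and dividing by $s^d/t$, we find $-N^2+c_1(N\varepsilon)^{-4/d}\le c_2N^2$. This contradicts~\eqref{eq:eps}.
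\end{proof}

The next remark is not needed for Theorem~\ref{thm:intro}. It shows that the same proof works under a weaker assumption.

\begin{remark}
\label{rem:Lp}
Theorem~\ref{thm:ultra} remains true if $B$ merely maps $L^\infty(\partial\Omega)$ into $L^p(\partial\Omega)$ for some $p\in[2,\infty)$ with $p>d-1$. In particular, for $d\le2$ it holds for \emph{every} $B\in\mathcal{L}(L^2(\partial\Omega))$. (The threshold $d-1$ also occurs in~\cite{KMP}.)

To see this, put $\kappa\coloneqq1-(d-1)/p\in(0,1]$ and let $p'$ be the conjugate exponent of $p$. H\"older's inequality and \eqref{eq:trace1}--\eqref{eq:FK} give
\[
    \norm{\gamma(v)}_{p',\partial\Omega}
    \le\norm{\gamma(v)}_{1,\partial\Omega}^{1-2/p}\norm{\gamma(v)}_{2,\partial\Omega}^{2/p}
    \le C_\Omega\,m^{1/2-(1-\kappa)/d}\norm{v}_{H^1}.
\]
Use this in place of~\eqref{eq:trace1} in Lemma~\ref{lem:excess}, with $K=\norm{B}_{L^\infty\to L^p}$. Then~\eqref{eq:energy}, multiplied by $m^{2/d}$, turns into
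\[
    c_1E\le-m^{2/d}\partial_tE+c_2k^2m\cdot m^{2\kappa/d}.
\]
Now take $N\coloneqq2+d/\kappa$ in Step~2. At the maximum, \eqref{eq:max} yields $-t\,\partial_tE\le N^2s^{N-2}$ and $k^2m\le N^2s^{N-2}$, as well as $m^{2/d}\le(N\varepsilon)^{4/d}ts^2$ and $m^{2\kappa/d}\le(N\varepsilon)^{4\kappa/d}s^2$. Dividing by $s^N$ gives $c_1\le N^2(N\varepsilon)^{4/d}+c_2N^2(N\varepsilon)^{4\kappa/d}$, which is false if $\varepsilon$ was chosen small enough.
\end{remark}

\section{Eventual positivity}
\label{sec:evpos}

Let $Pf\coloneqq\abs{\Omega}^{-1}\big(\int_\Omega f\,dx\big)\one$ be the orthogonal projection of $f\in L^2(\Omega)$ onto the constants. Theorem~\ref{thm:intro}\ref{it:evpos} is the last assertion of the following result.

\begin{theorem}
\label{thm:evpos}
In Setting~\ref{setting:main}, suppose that $B$ and $B^*$ leave $L^\infty(\partial\Omega)$ invariant, that $B+B^*$ is positive semi-definite, and that $B\one_{\partial\Omega}=0$. Then there are $C,\lambda>0$ such that
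\begin{equation}
\label{eq:convergence}
    \norm{e^{-tL_B}f-Pf}_\infty\le Ce^{-\lambda t}\norm{f}_1\qquad\forall\, t\ge2,\ f\in L^2(\Omega).
\end{equation}
If $B$ is also real and $0<\delta<\abs{\Omega}^{-1}$, there is a time $t_0$ such that $e^{-tL_B}f\ge\delta\big(\int_\Omega f\,dx\big)\one$ whenever $t\ge t_0$ and $0\le f\in L^2(\Omega)$.
\end{theorem}

\begin{proof}
Write $T(t)\coloneqq e^{-tL_B}$. The quadratic form of the positive semi-definite operator $B+B^*$ vanishes at $\one_{\partial\Omega}$. So $(B+B^*)\one_{\partial\Omega}=0$, and thus $B^*\one_{\partial\Omega}=0$. It follows that $\mf a_B[\one,v]=\mf a_B[v,\one]=0$ for all $v\in H^1(\Omega)$. Hence $T(t)$ and $T(t)^*$ fix $\one$, which means that $T(t)P=PT(t)=P$.

For $f\in L^2(\Omega)$, the function $u(t)\coloneqq T(t)(f-Pf)=(T(t)-P)f$ therefore has mean zero. With $\lambda\coloneqq\alpha\mu$, Poincar\'e's inequality~\ref{S:poincare} gives
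\[
    \frac{d}{dt}\norm{u}_2^2=-2\Re\mf a_B[u,u]\le-2\alpha\norm{\nabla u}_2^2\le-2\lambda\norm{u}_2^2
    \qquad\forall\, t>0,
\]
so $\norm{T(t)-P}_{L^2\to L^2}\le e^{-\lambda t}$. By Theorem~\ref{thm:ultra}, both $T(1)$ and $T(1)^*$ map $L^2(\Omega)$ into $L^\infty(\Omega)$, with norm at most $c$, say. By duality, the second bound implies $\norm{T(1)f}_2\le c\norm{f}_1$. The factorisation
\[
    T(t)-P=T(1)\big(T(t-2)-P\big)T(1)\qquad(t\ge2)
\]
now proves~\eqref{eq:convergence} with $C=c^2e^{2\lambda}$.

Finally, let $B$ be real and $f\ge0$. Then $T(t)f$ is real-valued and $\norm{f}_1=\int_\Omega f\,dx$, so~\eqref{eq:convergence} shows that
\[
    T(t)f\ge\big(\abs{\Omega}^{-1}-Ce^{-\lambda t}\big)\Big(\int_\Omega f\,dx\Big)\one\qquad\forall\, t\ge2.
\]
Any $t_0\ge2$ with $Ce^{-\lambda t_0}\le\abs{\Omega}^{-1}-\delta$ has the required property.
\end{proof}

The invariance of $L^\infty(\partial\Omega)$ entered this proof only through Theorem~\ref{thm:ultra}. It can thus be weakened for $B$ and $B^*$ as in Remark~\ref{rem:Lp}, and dropped altogether if $d\le2$.

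\begin{thebibliography}{99}

\bibitem{Ban} C.~Bandle, \emph{On symmetrizations in parabolic equations}, J. Analyse Math. \textbf{30} (1976), 98--112.

\bibitem{DG} D.~Daners and J.~Gl\"uck, \emph{A criterion for the uniform eventual positivity of operator semigroups}, Integral Equations Operator Theory \textbf{90} (2018), Paper No.~46.

\bibitem{DGK} D.~Daners, J.~Gl\"uck and J.~B. Kennedy, \emph{Eventually and asymptotically positive semigroups on Banach lattices}, J. Differential Equations \textbf{261} (2016), 2607--2649.

\bibitem{DeG} E.~De~Giorgi, \emph{Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari}, Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat. (3) \textbf{3} (1957), 25--43.

\bibitem{GMNO} F.~Gesztesy, M.~Mitrea, R.~Nichols and E.~M. Ouhabaz, \emph{Heat kernel bounds for elliptic partial differential operators in divergence form with Robin-type boundary conditions II}, Proc. Amer. Math. Soc. \textbf{143} (2015), 1635--1649.

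\bibitem{GM} J.~Gl\"uck and J.~Mui, \emph{Non-positivity of the heat equation with non-local Robin boundary conditions}, arXiv:2404.15114.

\bibitem{Gri} A.~Grigor'yan, \emph{Heat kernel upper bounds on a complete non-compact manifold}, Rev. Mat. Iberoamericana \textbf{10} (1994), 395--452.

\bibitem{KMP} M.~Kunze, J.~Mui and D.~Plo\ss, \emph{Elliptic operators with non-local Wentzell--Robin boundary conditions}, J. Spectr. Theory \textbf{16} (2026), 197--242.

\bibitem{Leoni} G.~Leoni, \emph{A First Course in Sobolev Spaces}, 2nd ed., American Mathematical Society, 2017.

\bibitem{N11} R.~Nittka, \emph{Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains}, J. Differential Equations \textbf{251} (2011), 860--880.

\bibitem{Ouh} E.~M. Ouhabaz, \emph{Analysis of Heat Equations on Domains}, Princeton University Press, 2005.

\bibitem{Por} M.~M. Porzio, \emph{On decay estimates}, J. Evol. Equ. \textbf{9} (2009), 561--591.

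\bibitem{S1} C.~Schwerdt, \emph{Ultracontractivity of heat semigroups in $L^2(\Omega)$ with non-local Robin boundary conditions using Nash's inequality}, arXiv:2605.13413.

\bibitem{S2} C.~Schwerdt, \emph{Ultracontractivity of heat semigroups with non-local Robin boundary conditions via two-sided bounds for a positive eigenfunction}, arXiv:2608.30763.

\bibitem{S3} C.~Schwerdt, \emph{Ultracontractivity without positivity for heat semigroups with non-local Robin boundary conditions}, arXiv:2612.32582.

\bibitem{Sta} G.~Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier (Grenoble) \textbf{15} (1965), 189--258.

\bibitem{Vaz} J.~L. V\'azquez, \emph{Symmetrization and mass comparison for degenerate nonlinear parabolic and related elliptic equations}, Adv. Nonlinear Stud. \textbf{5} (2005), 87--131.

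\end{thebibliography}

\end{document}
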